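# Periodic revival of a macroscopic condensate from a Mott state in a static Bose-Hubbard lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bose atoms that evolve from a Mott state under a time-independent Bose-Hubbard Hamiltonian with uniform tunneling and uniform interaction. We prove that a suitable static potential makes a macroscopic condensate appear and disappear periodically, at any integer filling and in any dimension $d\ge2$. On large periodic square lattices at unit filling, the condensate fraction tends to $\frac15\sin^2\omega\tau$. The period and all energy ratios are polynomial in the number of sites. The atoms enter the condensate one at a time, and the evolution stays in a truncated Fock space up to an error that we bound. This establishes, for lattices with a designed potential, the revival that Yang and Nie predicted from ten atoms in a double well.

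---

A condensate that is suddenly frozen in a deep optical lattice loses and regains its phase coherence periodically [1]. In that experiment the coherence is present from the start. It is harder to see how a closed system could create it repeatedly from a Mott state. Yang and Nie [2] found coherence oscillations for ten atoms starting from the Fock state $|5,5\rangle$ of a double well. They explained them by single-particle tunneling among three Fock states. By analogy, they predicted collapses and revivals of a macroscopic matter wave in a lattice quenched out of the deep Mott regime.

For many sites, the growth of order from a Mott state has been studied by variational and semiclassical methods [3,4], by expansion in the inverse coordination number [5], and on the fully connected lattice [6,7]. The mean-field dynamics has been justified rigorously for $d\to\infty$ [8], but the Mott state is a stationary solution of the limiting equation. Expanding Mott domains form quasicondensates in one dimension [9], and condensates in three dimensions within mean-field theory [10]. We know of no proof that a static nearest-neighbor Bose-Hubbard Hamiltonian in finite dimension produces periodic macroscopic coherence from a Mott state.

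In this paper we give such a proof and determine the whole one-particle density matrix to leading order. The tunneling and the interaction are the same everywhere, and no occupation cutoff or mean-field approximation is used. The potential is designed, and the energy ratios grow as powers of the system size. The homogeneous lattice near the phase boundary, for which the prediction of Ref. [2] was made, is not settled here.

Consider $M$ sites, each with at most $z$ neighbors, and the Hamiltonian

$$
H=-t\sum_{\langle xy\rangle}(a_x^\dagger a_y+a_y^\dagger a_x)+\frac U2\sum_x \hat n_x(\hat n_x-1)+\sum_xV_x\hat n_x ,\qquad U>0. \tag{1}
$$

The state of the $N$ atoms at time $\tau\ge0$ is $\Psi(\tau)=e^{-iH\tau}\Psi(0)$. Coherence is measured by the density matrix $\rho_{xy}=\langle a_y^\dagger a_x\rangle$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. The condensate fraction is $f=\lambda_1/N$ [11]. The Mott state with $n$ atoms per site has $\rho=n\mathbb 1$, so $f=1/M$.

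*Main result.* A **frame** in the lattice consists of

- a cycle with an odd number $B$ of sites, called the ring;
- $J\ge1$ sources $s_\ell$ and $J$ gates $g_\ell$, attached to distinct ring sites $r_\ell$.

The only lattice bonds among these $B+2J$ sites must be the ring bonds and the bonds $s_\ell g_\ell$ and $g_\ell r_\ell$. In particular $J\le B$. All remaining sites are called walls.

The initial state has $n\ge1$ atoms on each source and $\nu$ atoms on every other site, where $0\le\nu\le n$. The uniform Mott state is the case $\nu=n$. Set

$$
t=UM^{16},\quad \omega=UM^{-7},\quad W=UM^{43},\quad u=U/B,\quad q=\lceil\sqrt J\,\rceil ,
$$

$$
\kappa_\ell=\omega\sqrt{B(J+1-\ell)/n},\qquad \varepsilon_\ell=u(\ell-q)+U(2\nu-n+1),\qquad \ell=1,\dots,J. \tag{2}
$$

The potential is

$$
V_x=\begin{cases}
2t+\kappa_\ell & x=r_\ell,\\
2t & \text{on the other ring sites},\\
\varepsilon_\ell+\kappa_\ell & x=s_\ell,\\
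\Lambda_\ell\equiv t^2/\kappa_\ell & x=g_\ell,\\
jW & \text{on the } j\text{th wall, in any fixed order}.
\end{cases} \tag{3}
$$

Let $\phi$ be the normalized orbital that is constant on the ring and zero elsewhere, and let $\hat k_0$ count the atoms in it.

**Theorem.** There is a constant $C$, depending only on $n$ and $z$, such that for every frame and all $\tau\ge0$,

$$
\big\|\rho(\tau)-J\sin^2(\omega\tau)\,|\phi\rangle\langle\phi|\big\|\le C(1+\omega\tau)M^{5/6}, \tag{4}
$$

$$
\big\|(\hat k_0-J\sin^2\omega\tau)\Psi(\tau)\big\|\le C(1+\omega\tau)M^{5/6}. \tag{5}
$$

The norm in (4) is the operator norm. For any two distinct ring sites,

$$
\Big|\rho_{xy}(\tau)-\frac JB\sin^2\omega\tau\Big|\le C(1+\omega\tau)\frac{M^{5/6}}{B}. \tag{6}
$$

For the Mott state, Eq. (4) gives

$$
f(\tau)=\frac{J}{nM}\sin^2\omega\tau+O\big((1+\omega\tau)M^{-1/6}\big).
$$

Thus a macroscopic condensate forms whenever $J$ is proportional to $M$. It collapses at every multiple of $T=\pi/\omega$, where no orbital is macroscopically occupied. The description holds for any number of periods that is $o(M^{1/6})$.

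Equation (4) also bounds $\lambda_2$. The coherence parameter $\alpha=(\lambda_1-\lambda_2)/(\lambda_1+\lambda_2)$ of Ref. [2] therefore tends to one between the collapses. By Eq. (5), the condensate number has vanishing relative fluctuations there, so the revival occurs in almost every run.

*Square and cubic lattices.* Take the periodic $L\times L$ lattice with $L\ge11$ odd, and let $h=\lfloor L/10\rfloor$. The ring runs along the rows $y=0,5,\dots,5(2h-1)$, over $0\le x\le L-2$. Consecutive rows are joined by vertical segments, alternately at $x=L-2$ and $x=0$. The last row is joined to the first along $x=0$, around the torus. The length $B=2h(L-2)+L$ is odd.

Between consecutive rows $y$ and $y+5$, and for $2\le x\le L-4$, place

- a gate at $(x,y+1)$ and a source at $(x,y+2)$ if $x$ is even;
- a gate at $(x,y+4)$ and a source at $(x,y+3)$ if $x$ is odd.

This is a frame with $J=(2h-1)(L-5)$. Both $J$ and $B$ equal $M/5+O(L)$. At unit filling we obtain

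$$
f\to\tfrac15\sin^2\omega\tau,\qquad \rho_{xy}\to\sin^2\omega\tau \tag{7}
$$

for distinct ring sites. The ring passes through the whole sample, so this is off-diagonal long-range order.

In any dimension $d\ge2$, take a periodic lattice of side $7L'$ with $L'\ge3$ odd. Choose a cycle through all sites of the torus of side $L'$, and stretch it by a factor of seven. For each of its edges $\{v,v+e_i\}$, put $r=7v+3e_i$, a gate at $r+e_{i+1}$ and a source at $r+2e_{i+1}$, with indices modulo $d$.

Modulo seven, a ring site has at most one nonzero coordinate. The nonzero coordinates of a gate are $(3,1)$, and those of a source are $(3,2)$. Hence there are no unwanted bonds. This frame has $J=7^{-d}M$ and odd $B=7J$.

*Reduction to single-particle tunneling.* We now prove the theorem. Set $U=1$, and let $C$ denote constants depending only on $n$ and $z$. We may assume that $M$ is large, since otherwise the estimates hold by enlarging $C$. Many-body norms refer to the $N$-particle space, where $N\le nM$.

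We use a standard averaging estimate (see Ref. [12] for bounds of this kind).

**Lemma.** Let $H_0,X,Y$ be Hermitian matrices. Suppose $X$ has no matrix element between eigenvectors of $H_0$ whose eigenvalues differ by less than $\Delta$. Then

$$
\big\|e^{-i(H_0+Y+X)\tau}-e^{-i(H_0+Y)\tau}\big\|\le C\frac{\|X\|}{\Delta}\big[1+\tau(\|X\|+\|Y\|)\big]. \tag{8}
$$

*Proof.* Choose a smooth function equal to $1/x$ for $|x|\ge1$. It and its derivative are square integrable, so it equals $\int\xi(\theta)e^{i\theta x}d\theta$ with $\xi$ integrable. Define

$$
G=-\Delta^{-1}\int\xi(\theta)\,e^{i\theta H_0/\Delta}Xe^{-i\theta H_0/\Delta}\,d\theta .
$$

Then $[H_0,G]=-X$ and $\|G\|\le C\|X\|/\Delta$. Moreover,

$$
(H_0+Y+X)(1+G)-(1+G)(H_0+Y)=[Y,G]+XG .
$$

Duhamel's formula bounds the left side of (8) by $2\|G\|+\tau\|G\|(2\|Y\|+\|X\|)$. ∎

Call two Hamiltonians *equivalent* if their propagators differ by at most $C(1+\omega\tau)M^{-2}$. Since $\omega=M^{-7}$, we may drop any term of norm at most $CM^{-9}$. We may also conjugate by a unitary within $CM^{-2}$ of the identity. By the lemma, we may drop $X$ whenever

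$$
\|X\|/\Delta\le CM^{-2},\qquad \|X\|(\|X\|+\|Y\|)/\Delta\le CM^{-9}. \tag{9}
$$

Equations (2) and (3) give $\kappa_\ell\le M^{-6}$ and $M^{38}\le\Lambda_\ell\le\sqrt n\,M^{39}$. We simplify $H$ in four steps.

(i) *Walls.* Let $H_0$ be the potential energy of the walls and gates. Let $X$ be the tunneling on all bonds that touch a wall, and let $Y$ be the rest. Each hop in $X$ changes $H_0$ by at least $\Delta=W/2$. Since $\|X\|,\|Y\|\le CtM=CM^{17}$, condition (9) holds and $X$ can be dropped.

(ii) *Gates.* We apply a Schrieffer-Wolff rotation [13] to the one-particle Hamiltonian on the frame. Write this Hamiltonian as $\Lambda+w+v$. Here $\Lambda$ is the gate potential, and $w$ acts on the ring and sources, with $\|w\|\le Ct$. The last term is

$$
v=-t\sum_\ell\big(|\chi_\ell\rangle\langle g_\ell|+{\rm h.c.}\big),\qquad |\chi_\ell\rangle=|s_\ell\rangle+|r_\ell\rangle .
$$

The $\chi_\ell$ are mutually orthogonal. Put

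$$
\sigma=t\sum_\ell(\Lambda_\ell-w)^{-1}|\chi_\ell\rangle\langle g_\ell|,\qquad \eta=\sigma-\sigma^\dagger .
$$

Then $[\eta,\Lambda+w]=-v$. The Neumann series gives $\|\eta\|\le CM^{-22}$, and shows that omitting $w$ from $\sigma$ changes it by $O(M^{-44})$. Therefore

$$
\begin{aligned}
e^\eta(\Lambda+w+v)e^{-\eta}&=\Lambda+w+\tfrac12[\eta,v]+O(M^{-28})\\
&=\Lambda+w-\sum_\ell\kappa_\ell\big(|\chi_\ell\rangle\langle\chi_\ell|-2|g_\ell\rangle\langle g_\ell|\big)+O(M^{-28}).
\end{aligned} \tag{10}
$$

On $N$ particles the remainder is $O(M^{-27})$. The rotation differs from the identity by at most $N\|\eta\|\le CM^{-21}$. It changes the interaction, whose norm is at most $CM^2$, by $O(M^{-19})$. All these errors can be dropped.

The diagonal terms $-\kappa_\ell$ on $s_\ell$ and $r_\ell$ cancel the terms $+\kappa_\ell$ in (3). Each source now tunnels directly to the ring with amplitude $\kappa_\ell$. The walls and gates are decoupled and keep $\nu$ atoms each, so we omit them.

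(iii) *Ring.* Introduce the plane-wave modes $b_p$ of the ring, with $p\in\mathbb Z_B$ and $\hat k_p=b_p^\dagger b_p$. The mode $p=0$ is $\phi$. The one-particle energy of the ring is

$$
H_0=t\sum_pe_p\hat k_p,\qquad e_p=2-2\cos(2\pi p/B).
$$

The ring interaction is $(u/2)\sum b_{p_1}^\dagger b_{p_2}^\dagger b_{p_3}b_{p_4}$, summed over $p_1+p_2=p_3+p_4$ modulo $B$. A term that changes the mode occupations has $p_3\ne p_1,p_2$. For such a term,

$$
|e_{p_1}+e_{p_2}-e_{p_3}-e_{p_4}|
=8\left|\cos\frac{\pi(p_1+p_2)}B\,\sin\frac{\pi(p_3-p_1)}B\,\sin\frac{\pi(p_3-p_2)}B\right|\ge\frac{32}{B^3}. \tag{11}
$$

Each sine is at least $2/B$ in modulus. The cosine is at least $1/B$ in modulus because $B$ is odd. Also $e_p\ge16/B^2\ge32/B^3$ for $p\ne0$.

Let $X$ contain these interaction terms and the couplings of the sources to the modes $p\neq0$. Let $Y$ contain everything else except $H_0$. Then $\Delta=32t/B^3\ge M^{13}$ and $\|X\|,\|Y\|\le CM^2$, so (9) holds.

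The interaction that remains on the ring is $(u/2)(2\hat N_R^2-\hat N_R-\sum_p\hat k_p^2)$, where $\hat N_R=\hat k_0+\hat K$ and $\hat K=\sum_{p\ne0}\hat k_p$. The Hamiltonian has become $F+D+\Gamma$. Here $F$ depends only on the $\hat k_p$ with $p\ne0$, and

$$
D=\frac u2\hat k_0(\hat k_0-1)+2u\hat k_0\hat K+\sum_\ell\Big[\varepsilon_\ell\hat n_{s_\ell}+\frac U2\hat n_{s_\ell}(\hat n_{s_\ell}-1)\Big], \tag{12}
$$

$$
\Gamma=-B^{-1/2}\sum_\ell\kappa_\ell\big(b_0^\dagger a_{s_\ell}+{\rm h.c.}\big). \tag{13}
$$

(iv) *Resonant hops.* The operator $F$ commutes with $D$ and $\Gamma$. All eigenvalues of $D$ are integer multiples of $u\ge1/M$. Let $\Gamma_0$ be the part of $\Gamma$ that connects equal eigenvalues of $D$. Then

$$
\|\Gamma_0\|\le\|\Gamma\|\le N\max_\ell\kappa_\ell\le CM^{-5}.
$$

Condition (9) holds with $H_0=F+D$ replaced by $D$ (the factor $e^{-iF\tau}$ splits off), $Y=\Gamma_0$, $X=\Gamma-\Gamma_0$ and $\Delta=u$.

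We conclude that $H$ is equivalent to $\tilde H=F+D+\Gamma_0$. With $\tilde\Psi(\tau)=e^{-i\tilde H\tau}\Psi(0)$,

$$
\|\Psi(\tau)-\tilde\Psi(\tau)\|\le C(1+\omega\tau)M^{-2}. \tag{14}
$$

*Truncated Fock space.* Expand the initial state of the ring in Fock states of the plane-wave modes. The $k_p$ with $p\neq0$ are conserved by $\tilde H$, so these components evolve in orthogonal subspaces. Fix a component with $k_0=m$, and hence $K=\nu B-m$. The distribution of $m$ satisfies

$$
\langle m^2\rangle=\nu+\frac{B\nu(\nu-1)+2B(B-1)\nu^2}{B^2}\le \nu+2\nu^2 . \tag{15}
$$

Suppose first that $m<q$. For $q-m\le\ell_*\le J+1$, consider the state in which each of the sources $q-m,\dots,\ell_*-1$ has given one atom to $\phi$. It has $k_0=\ell_*-q+2m$. The initial state is the one with $\ell_*=q-m$.

Let source $\ell$ hold $n'$ atoms in this state. By (2) and (12), moving an atom from that source to $\phi$ changes $D$ by

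$$
u\,[\ell_*-\ell+B(n-n')]. \tag{16}
$$

Moving an atom from $\phi$ to that source changes $D$ by

$$
u\,[\ell-\ell_*+1+B(n'-n+1)]. \tag{17}
$$

For a full source, $n'=n$, expression (16) vanishes only at $\ell=\ell_*$. Expression (17) is at least $u(B-J+1)>0$. For a depleted source, $n'=n-1$ and $\ell<\ell_*$. Then (16) is positive, and (17) vanishes only at $\ell=\ell_*-1$.

The only resonant hops therefore raise or lower $\ell_*$ by one. Each atom that enters the condensate shifts its energy just enough to bring the next source into resonance.

These states span an invariant chain on which $F+D$ is constant. Label them by $k=k_0$, which runs from $m$ to

$$
S=J+1-q+2m,\qquad |S-J|\le q,\qquad 1\le S\le2J .
$$

Since $J+1-\ell_*=S-k$, Eqs. (2) and (13) give

$$
\Gamma_0=-\omega(A+A^\dagger),\qquad A=\sum_{k=m}^{S-1}\sqrt{(k+1)(S-k)}\;|k+1\rangle\langle k| . \tag{18}
$$

If instead $m\ge q$, the initial state has $\ell_*=q-m\le0$ and all sources are full. Neither (16) nor (17) vanishes, so this component is stationary.

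*Collapse and revival.* For $m=0$, Eq. (18) generates the rotation of a spin $S/2$, and $\langle\hat k_0\rangle=S\sin^2\omega\tau$. For $m>0$ the lowest $m$ levels of the spin are missing. We must show that this does not spoil the rotation.

Let $\Pi=|m\rangle\langle m|$ and $\beta=m(S-m+1)\le mS$. On the chain, $[A^\dagger,A]=S-2\hat k+\beta\Pi$. The Heisenberg equations are

$$
\hat k'=i\omega(A-A^\dagger),\qquad \hat k''+4\omega^2\hat k=2\omega^2(S+\beta\Pi). \tag{19}
$$

Their solution is

$$
\begin{aligned}
\hat k(\tau)={}&S\sin^2\omega\tau+\hat k(0)\cos2\omega\tau+\frac{\hat k'(0)}{2\omega}\sin2\omega\tau\\
&+\omega\beta\int_0^\tau\sin\big(2\omega(\tau-\tau')\big)\,\Pi(\tau')\,d\tau' .
\end{aligned} \tag{20}
$$

Acting on $|m\rangle$, the second and third terms have norms at most $m$ and $\frac12\sqrt{(m+1)S}$.

To bound the last term, we first show that the state leaves $|m\rangle$ quickly. Put $y(\tau)=\langle m|\hat k(\tau)|m\rangle$ and $P(\tau)=|\langle m|e^{-i\Gamma_0\tau}|m\rangle|^2$. Since $A^\dagger A\le S(\hat k+1)$, we have $|y'|\le2\omega\sqrt{S(y+1)}$. Hence $\sqrt{y+1}\le\sqrt{m+1}+\omega\sqrt S\,\tau$, which gives

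$$
y'\le2\omega\sqrt{S(m+1)}+2\omega^2S\tau,\qquad y\le2(m+1)+2\omega^2S\tau^2 . \tag{21}
$$

Take the expectation of the second equation in (19) and integrate it over $[0,\tau_0]$, using $y'(0)=0$. On inserting (21), the terms $2\omega^2S\tau_0$ cancel. The average $\bar P$ of $P$ over this interval thus obeys

$$
\beta\bar P\le\frac{\sqrt{S(m+1)}}{\omega\tau_0}+4(m+1)+4S\omega^2\tau_0^2\le9(m+1)S^{2/3}, \tag{22}
$$

where we have chosen $\omega\tau_0=S^{-1/6}$.

This short-time estimate controls all later times. The positive operator $O=\int_0^{\tau_0}\Pi(\tau')d\tau'$ satisfies

$$
\|O\|^2\le{\rm Tr}\,O^2=\int_0^{\tau_0}\!\!\int_0^{\tau_0}P(\tau'-\tau'')\,d\tau'd\tau''\le2\tau_0^2\bar P .
$$

The integral of $\Pi$ over any other interval of length $\tau_0$ is unitarily equivalent to $O$. It follows that $\|\int_0^\tau\Pi\|\le(\tau+\tau_0)\sqrt{2\bar P}$. Because $\Pi\ge0$, inserting the sine does not increase this bound. By (22), the last term of (20) has norm at most

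$$
(1+\omega\tau)\sqrt{2\beta^2\bar P}\le5(m+1)(1+\omega\tau)S^{5/6}.
$$

Using $|S-J|\le q$ and $S\le 2M$, we obtain

$$
\big\|(\hat k(\tau)-J\sin^2\omega\tau)|m\rangle\big\|\le C(m+1)(1+\omega\tau)M^{5/6}. \tag{23}
$$

The same bound holds for the stationary components, because $m\ge q$ implies $m+J\le m(1+q)$. Square (23), sum over the orthogonal components and use (15). This proves (5) for $\tilde\Psi$.

It remains to rule out a second condensate among the other atoms. Let $\tilde\rho$ be the density matrix of $\tilde\Psi$, and let $Q=1-|\phi\rangle\langle\phi|$. The operator $Q\tilde\rho Q$ has three diagonal blocks.

- *Nonzero ring modes.* The Hamiltonian $\tilde H$ conserves each $\hat k_p$ with $p\neq0$. It therefore commutes with the translation of the ring, which leaves $\Psi(0)$ invariant. Hence $\langle b_p^\dagger b_{p'}\rangle=0$ for $p\ne p'$, and $\langle\hat k_p\rangle=\nu$ for $p\ne0$.
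- *Sources.* In all the Fock states that occur in $\tilde\Psi$, the ring mode occupations determine the source occupations. For $\ell\ne\ell'$, the operator $a_{s_\ell}^\dagger a_{s_{\ell'}}$ changes the latter and preserves the former, so its expectation vanishes. This block is diagonal, with entries at most $n$.
- *Walls and gates.* This block is $\nu\mathbb 1$.

Positivity now gives $\|Q\tilde\rho Q\|\le3n$, and the Cauchy-Schwarz inequality gives $\|Q\tilde\rho\phi\|\le\sqrt{3nN}$. Thus

$$
\big\|\tilde\rho-\langle\hat k_0\rangle|\phi\rangle\langle\phi|\big\|\le C\sqrt M .
$$

For distinct ring sites, the first item also gives $\tilde\rho_{xy}=(\langle\hat k_0\rangle-\nu)/B$. Together with (5), these relations prove (4) and (6) for $\tilde\Psi$.

By (14), replacing $\tilde\Psi$ with $\Psi$ changes each left side of (4)–(6) by at most $C(1+\omega\tau)/M$. This completes the proof of the theorem. ∎

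The mechanism is the one proposed in Ref. [2], in that energy conservation leaves only single-particle tunneling in a truncated Fock space. Here the three states are replaced by chains of about $J$ states, and the truncation error is controlled by (14). The interaction is essential, since for $U=0$ the Mott state keeps $\rho=n\mathbb 1$ in every potential. The bare ratio $U/t$ is nevertheless small. What must be small compared with $U$ is the effective tunneling out of the sources.

Several ingredients have earlier origins. Interaction shifts are known to select individual tunneling events in tilted lattices and double wells [14,15]. The couplings in (18) with $m=0$ are those of perfect state transfer [16]. Lee and Khitrin [17] introduced a spin chain in which each flip enables the next. Kay [18] combined this idea with perfect-transfer couplings to obtain periodic amplification, using three-spin terms. In our construction the on-site repulsion of the condensate supplies this conditioning.

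The closest physical setting is the superradiant emission of a Mott insulator into a matter-wave band [19], whose onset has been observed [20]. There the sites radiate collectively. Here they take turns, which gives a sharp condensate number and a fixed period.

Finally, the theorem also covers a Fock state with one atom on each source and all other sites empty, that is, $n=1$ and $\nu=0$. Then $N=J$, and for the frames above

$$
f(\tau)\to\sin^2\omega\tau .
$$

The whole gas passes periodically between localized atoms and an asymptotically pure condensate.

In summary, a single sudden quench of the Bose-Hubbard model can create and destroy macroscopic phase coherence periodically, starting from the uniform Mott state at fixed filling in any dimension $d\ge2$. The condensate occupation follows $J\sin^2\omega\tau$, with an explicit error bound and a period polynomial in the system size. The exponents in (2) come from crude norm estimates and are far beyond experimental reach. Lowering them, and deciding whether a homogeneous lattice shows the same effect, remain open problems.

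---

[1] M. Greiner, O. Mandel, T. W. Hänsch, and I. Bloch, Nature **419**, 51 (2002).

[2] S.-J. Yang and S. Nie, *Dynamical revival of phase coherence in a many-boson system*, arXiv preprint (December 2011).

[3] E. Altman and A. Auerbach, Phys. Rev. Lett. **89**, 250404 (2002).

[4] A. Polkovnikov, S. Sachdev, and S. M. Girvin, Phys. Rev. A **66**, 053607 (2002).

[5] P. Navez and R. Schützhold, Phys. Rev. A **82**, 063603 (2010).

[6] B. Sciolla and G. Biroli, Phys. Rev. Lett. **105**, 220401 (2010); arXiv:1108.5068.

[7] M. Snoek, arXiv:1101.5006.

[8] S. Farhat, D. Périce, and S. Petrat, arXiv:2501.05304.

[9] M. Rigol and A. Muramatsu, Phys. Rev. Lett. **93**, 230404 (2004).

[10] I. Hen and M. Rigol, Phys. Rev. Lett. **105**, 180401 (2010).

[11] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956).

[12] D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum **6**, 737 (2022).

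[13] S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. (N.Y.) **326**, 2793 (2011).

[14] S. Sachdev, K. Sengupta, and S. M. Girvin, Phys. Rev. B **66**, 075128 (2002).

[15] P. Cheinet *et al.*, Phys. Rev. Lett. **101**, 090404 (2008).

[16] M. Christandl, N. Datta, A. Ekert, and A. J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004).

[17] J.-S. Lee and A. K. Khitrin, Phys. Rev. A **71**, 062338 (2005).

[18] A. Kay, arXiv:quant-ph/0604137; arXiv:0903.4274.

[19] I. de Vega, D. Porras, and J. I. Cirac, Phys. Rev. Lett. **101**, 260404 (2008).

[20] Y. Kim, A. Lanuza, and D. Schneble, arXiv:2311.09474.
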